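\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\wY}{\widehat Y}

\title[A decaying chirped potential]{Spectral transition for a discrete Schr\"odinger operator with a decaying chirped potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the discrete Schr\"odinger operator on the half-line with potential $\lambda n^{-\alpha}\cos(\omega n^\beta)$, $\beta>1$. For $\alpha\le\frac12$ its spectral type was known in the range $\alpha<1-\frac\beta2$, where a single level crossing reflects a wave almost completely. We determine it in the range $1-\frac\beta2<\alpha\le\frac12$, where each crossing is weak, for every $\omega>0$ if $\beta<\frac43$ and for almost every $\omega$ if $\beta\ge\frac43$. There is no absolutely continuous spectrum. For almost every boundary condition, the spectrum is pure point if $\alpha<\frac12$. If $\alpha=\frac12$, it passes from singular continuous to pure point at $E^2=4-\lambda^2/2$, exactly as for a random potential with the same mean square.
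\end{abstract}

\section{Introduction}

This paper concerns the spectral type of the operator
\begin{equation}\label{H}
(H\psi)(n)=\psi(n+1)+\psi(n-1)+V(n)\psi(n)\quad\text{in }\ell^2(\mathbb N),
\end{equation}
with a potential that decays and oscillates with increasing frequency,
\begin{equation}\label{V}
V(n)=\lambda n^{-\alpha}\cos\phi(n),\qquad \phi(x)=\omega x^\beta,\qquad \beta>1 .
\end{equation}
Sequences like $\cos(\omega n^\beta)$ are used in solid state physics as deterministic substitutes for disorder \cite{GF,Th}. The problem is to decide whether \eqref{V} has the same spectral phases as a decaying random potential.

The random case is well understood. Let $V(n)=n^{-\alpha}X_n$ with bounded, centred, independent and identically distributed $X_n$ having a density. The spectrum in $(-2,2)$ is almost surely absolutely continuous for $\alpha>\frac12$ and pure point for $\alpha<\frac12$. For $\alpha=\frac12$ it is singular continuous where $E^2<4-\E X_n^2$ and pure point elsewhere. These results are due to Simon \cite{Si}, Delyon, Simon and Souillard \cite{DSS}, and Kiselev, Last and Simon \cite{KLS}.

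For \eqref{V} with $\alpha>\frac12$, the absolutely continuous spectrum is $[-2,2]$ by general theorems \cite{CK,Re,DK}. Frank and Larson \cite{FL1} showed that the spectrum in $(-2,2)$ is purely absolutely continuous when $1<\beta<2\alpha$. On the other side, Kr\"uger \cite{Kr} proved that $n^{-\alpha}\cos(2\pi n^\beta)$ has pure point spectrum for almost every boundary condition when $1<\beta<2$ and $0<\alpha<1-\frac\beta2$. To our knowledge the spectral type was unknown for $1-\frac\beta2\le\alpha\le\frac12$. This range contains the critical exponent for every $\beta$, and all $\alpha\le\frac12$ when $\beta\ge2$.

The two known thresholds come from level crossings. Let $\beta<2$ and $E=2\cos k$. The potential couples the momenta $\xi$ and $\xi\pm\phi'(x)$. The characteristic curves $\xi=k$ and $\xi=-k\pm\phi'(x)$ cross transversally, modulo $2\pi$, at infinitely many points. Near $x=n$, a crossing reflects an amplitude governed by $\varepsilon=n^{1-\beta/2-\alpha}$. Kr\"uger's condition says that $\varepsilon\to\infty$, and that of Frank and Larson says that these amplitudes are summable. In between, the answer depends on the interference of many weak crossings. We show that for $1-\frac\beta2<\alpha\le\frac12$ this interference reproduces the random phase diagram (Theorems \ref{thsol} and \ref{thspec}). For instance, for the explicit potential $n^{-1/2}\cos(n^{5/4})$ the transition takes place at $E=\pm\sqrt{7/2}$.

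We close this section with an outline of the method, which has two parts. The first follows the idea used by Assal and Fujii\'e \cite{AF} for two coupled Schr\"odinger operators. The transfer matrix at a weak transversal crossing is the identity plus an off-diagonal term given by stationary phase, and the global problem is a product of such matrices linked by classical actions. Their theorem does not apply to \eqref{V}, so we prove the analogue that we need (Proposition \ref{crossing}). Reductions to an infinite chain of crossings also appear for Stark operators; see \cite{FL2} and the work of Buslaev and Perelman discussed there. In \cite{AF} two crossings interfere. Here we show that the interference of four crossings averages out in the energy (Appendix \ref{app}). A dyadic argument in the spirit of rough paths \cite{Ly}, together with the sum rule of Deift and Killip \cite{DK}, then gives the growth of short chains. In the second part we join the short chains. The error at each joint is the Hilbert transform of a bounded spectral shift function, and errors from different scales are almost orthogonal. This replaces the independence available in the random case.

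\section{Assumptions and results}

We impose $\psi(0)=0$ in \eqref{H}, and describe the boundary conditions by
$$H_\vartheta=H+\vartheta\langle\delta_1,\cdot\rangle\delta_1,\qquad\vartheta\in\mathbb R .$$
The essential spectrum of $H_\vartheta$ is $[-2,2]$.

\medskip
\noindent{\bf Assumption (A1).} $V$ is given by \eqref{V} with $\lambda\in\mathbb R\setminus\{0\}$, $\omega>0$, $\beta>1$ and $0<\alpha\le\frac12$.

\medskip
\noindent{\bf Assumption (A2).} The crossings are weak: $\alpha>1-\frac\beta2$.

\medskip
Assumption (A2) is automatic if $\beta\ge2$ or $\alpha=\frac12$. For a solution of
\begin{equation}\label{eq}
\psi(n+1)+\psi(n-1)+V(n)\psi(n)=E\psi(n),
\end{equation}
set $R_\psi(n)=|\psi(n)|+|\psi(n-1)|$. For $|E|<2$, set
$$\gamma(E)=\frac{\lambda^2}{4(4-E^2)} .$$

\begin{theorem}\label{thsol}
Fix $\lambda,\alpha,\beta$ as in \textbf{(A1)} and \textbf{(A2)}. There is a set $\Omega\subset(0,\infty)$ of full measure, with $\Omega=(0,\infty)$ if $\beta<\frac43$, such that the following holds. For $\omega\in\Omega$ and almost every $E\in(-2,2)$, equation \eqref{eq} has solutions $\psi_\pm$ satisfying, as $n\to\infty$,
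$$
\log R_{\psi_\pm}(n)=\begin{cases}\pm\, n^{1-2\alpha+o(1)}&\text{if }\alpha<\frac12,\\[2pt]
\pm\,(\gamma(E)+o(1))\log n&\text{if }\alpha=\frac12 .\end{cases}
$$
\end{theorem}

The spectral type follows from this description of the solutions.

\begin{theorem}\label{thspec}
Assume \textbf{(A1)} and \textbf{(A2)}, and let $\omega\in\Omega$. Then no $H_\vartheta$ has absolutely continuous spectrum. Moreover, for almost every $\vartheta$:
\begin{itemize}
\item[i)] if $\alpha<\frac12$, the spectrum of $H_\vartheta$ is pure point;
\item[ii)] if $\alpha=\frac12$, it is purely singular continuous in $\{E^2<4-\lambda^2/2\}$ and pure point in the complement of this set.
\end{itemize}
The eigenfunctions with eigenvalue in $(-2,2)$ decay like $\psi_-$.
\end{theorem}

\begin{remark}
Since $\cos^2$ has mean $\frac12$, the threshold in ii) is that of \cite{KLS} with $\E X_n^2=\lambda^2/2$. The pure point statements cannot hold for all $\vartheta$, by \cite{DMS}.
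\end{remark}

\begin{remark}
We do not treat the line $\alpha=1-\frac\beta2$, nor individual values of $\omega$ when $\beta\ge\frac43$. For $\alpha<\frac12$, we obtain the constant in front of $n^{1-2\alpha}$ only on average over scales (Proposition \ref{lln}).
\end{remark}

\section{Transfer matrices and spectral shift functions}

\subsection{Solutions and the sum rule}
Let $E=2\cos k$ with $0<k<\pi$. Write a real solution as $\psi(m)=p_ne^{ikm}+\bar p_ne^{-ikm}$ for $m=n-1,n$. For fixed $k$ we have $|p_n|\asymp R_\psi(n)$, and \eqref{eq} becomes
$$
\binom{\bar p_{n+1}}{p_{n+1}}=(1+N_n)\binom{\bar p_n}{p_n},\qquad
N_n=\frac{V(n)}{2\sin k}\begin{pmatrix}-i&-ie^{2ikn}\\ ie^{-2ikn}&i\end{pmatrix}.
$$
For a finite interval $I\subset\mathbb N$, let $T_I$ be the ordered product of the matrices $1+N_n$, $n\in I$. Then
$$
T_I=\begin{pmatrix}a_I&b_I\\ \bar b_I&\bar a_I\end{pmatrix},\qquad |a_I|^2-|b_I|^2=1 .
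$$
We put $u_I=\log|a_I|$ and $U_I=8\sin^2k\,u_I$. Thus $0\le u_I\le\log\|T_I\|\le u_I+\log2$.

Let $H^0$ be the free operator on $\ell^2(\mathbb Z)$, and $H^I=H^0+V1_I$. It is classical that $a_I$ is a boundary value of the perturbation determinant of the pair $(H^I,H^0)$; see \cite{KS,Te}. In the variable $z=e^{ik}$ it has finitely many zeros $z_j$ in the unit disc, all real, and
$$\log a_I=-z\sum_IV-\tfrac12z^2\sum_IV^2+\cO(z^3).$$
The Poisson--Jensen formula gives the sum rule of \cite{DK,KS}:
\begin{equation}\label{sumrule}
\frac1\pi\int_0^\pi U_I\,dk=\sum_IV^2-\sum_j\Big(z_j^{-2}-z_j^2-4\log\frac1{|z_j|}\Big)\le\sum_IV^2 .
\end{equation}

\subsection{Joining two intervals}
Let $\xi_I$ be Krein's spectral shift function of $(H^I,H^0)$; see \cite{Si2}. For adjacent intervals $I'<I''$, put
$$
\xi(I',I'')=\xi_{I'\cup I''}-\xi_{I'}-\xi_{I''},\qquad \cC(I',I'')=u_{I'\cup I''}-u_{I'}-u_{I''}.
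$$
By Krein's formula, for $E\in(-2,2)$,
\begin{equation}\label{hilbert}
\cC(I',I'')(E)={\rm p.v.}\int\frac{\xi(I',I'')(t)}{t-E}\,dt .
\end{equation}
Let $\Pi_D$ be the orthogonal projection of $L^2([-2-|\lambda|,2+|\lambda|])$ onto the polynomials of degree at most $D$.

\begin{lemma}\label{cut}
Let $I'\cup I''\subset[N,\infty)$, $n=\min I''$ and $\xi=\xi(I',I'')$. With constants depending only on $\lambda$, the following hold for all $D\ge1$.
\begin{itemize}
\item[i)] $|\xi|\le4$, and $\xi(t)=0$ for $|t|>2+|\lambda|N^{-\alpha}$. Moreover,
$$\big|\{E\in(-2,2):|\cC(I',I'')|>s\}\big|\le Ce^{-cs}\qquad(s>0).$$
\item[ii)] $\|\xi-\Pi_D\xi\|_{L^2}\le C(|I'\cup I''|/D)^{1/2}$.
\item[iii)] $\|\Pi_D\xi\|_{L^2}\le C(Dn^{-2\alpha})^{1/3}+CN^{-\alpha/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
i) In each of $H^{I'\cup I''}$, $H^{I'}$, $H^{I''}$, $H^0$, remove the bond between $I'$ and $I''$. This perturbation has one positive and one negative eigenvalue, so its spectral shift function is bounded by $1$. For the four decoupled operators the alternating combination vanishes, because they are direct sums. Hence $|\xi|\le4$. The support is clear from $\|V1_{I'\cup I''}\|\le|\lambda|N^{-\alpha}$. The last bound follows from \eqref{hilbert} and the exponential integrability of the Hilbert transform of a bounded function with compact support \cite{Zy}.

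ii) On $(-2,2)$, the function $\pm\pi\xi_I$ is a continuous argument of $(\sin k)^{|I|}a_I$, a trigonometric polynomial of degree at most $3|I|$. Outside, $\xi_I$ counts at most $|I|$ eigenvalues. So $\xi$ has total variation at most $Cd$, where $d=|I'\cup I''|$. The even function $g(s)=\xi((2+|\lambda|)\cos s)$ therefore satisfies $\|g(\cdot+s)-g\|_{L^2}^2\le Cd|s|$. Its Fourier tail beyond $D$ has squared norm at most $Cd/D$, which proves ii).

iii) For a polynomial $f$,
$$\int f'\xi={\rm tr}\big(f(H^{I'\cup I''})-f(H^{I'})-f(H^{I''})+f(H^0)\big).$$
The right side is a sum over closed walks that meet both $I'$ and $I''$. Thus $\Pi_D\xi$ is unchanged if $I''$ is cut down to its first $D$ sites, and we may assume $|I''|\le D$.

On $(-2,2)$ we have $a_{I'\cup I''}=a_{I'}a_{I''}(1+w)$, where $w=b_{I''}\bar b_{I'}/(a_{I''}a_{I'})$ and $|w|<1$. Deforming $V$ continuously to $0$ shows that $\pm\pi\xi$ is the principal argument of $1+w$. Therefore $|\xi|^2\le|b_{I''}/a_{I''}|^2\le\min(1,2u_{I''})$. Separating the region $\sin k<s$ and using \eqref{sumrule}, we get
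$$\int_{-2}^2|\xi|^2dE\le C\big(s^2+s^{-1}Dn^{-2\alpha}\big)\qquad(s>0).$$
Take $s=(Dn^{-2\alpha})^{1/3}$, and use i) outside $[-2,2]$.
\end{proof}

By i) and the Borel--Cantelli lemma, for every $\omega$ and almost every $E$ we have $|\cC(I',I'')|\le C_E\log n$ for all adjacent intervals in $[1,n]$, $n\ge2$. Since $u\ge0$, it follows that, with a new constant,
\begin{equation}\label{mono}
u_I\le u_{I_1}+C_E\log n\qquad\text{whenever } I\subset I_1\subset[1,n].
\end{equation}

\section{The transfer matrix across the crossing points}

Fix $\omega_0>0$. We treat two cases together, and write $\E$ for the corresponding normalized average.
\begin{itemize}
\item[(I)] $\beta<\frac43$ and $\omega=\omega_0$. We average over $k\in(0,\pi)$.
\item[(II)] $\beta>1$ is arbitrary. We average over $k\in(0,\pi)$ and $\omega\in[\omega_0,2\omega_0]$.
\end{itemize}
For $\beta<2$, the \emph{windows} are the intervals
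$$W_l=\{m\in\mathbb N:\ 2\pi l\le\omega_0\beta m^{\beta-1}<2\pi(l+1)\}.$$
For $\beta\ge2$, the windows are single sites. A \emph{cell} is a finite union of consecutive windows. For any interval $I$, put
$$
\sigma_I^2=\frac{\lambda^2}2\sum_{m\in I}m^{-2\alpha},\qquad X_I=\sum_{m\in I}V(m)e^{2ikm},\qquad \Theta_I=\sum_{m\in I}V(m),\qquad\Phi_I=\frac{\Theta_I}{2\sin k}.
$$
Near a large site $n$, a window $W$ satisfies
$$|W|\asymp L:=\max(1,n^{2-\beta}),\qquad\sigma_W\asymp\varepsilon:=n^{-\alpha}L^{1/2}.$$
By (A2), $\varepsilon$ is a negative power of $n$. For $\beta<2$, the semiclassical parameter is $h=1/L$, and $\varepsilon$ is the coupling times $h^{-1/2}$, as in \cite{AF}.

In this section and the next, $n$ is large and $K=[k_0,\pi-k_0]$ with $1/\log n\le k_0\le1$. Constants may depend on $\lambda,\alpha,\beta,\omega_0$. We write $A\lesssim B$ for $A\le Ck_0^{-C}B$, and $\|f\|_p=(\E\,1_K|f|^p)^{1/p}$. The letter $\eta$ denotes a positive constant that may change from line to line.

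In case (I), the window $W_l$ contains two crossing points $x_\nu(k)$, indexed by $\nu=(l,s)$ with $s=\pm1$. They are defined by
$$\phi'(x_\nu)=2\pi l^*+2sk,\qquad l^*=l\ \text{ if }s=1,\qquad l^*=l+1\ \text{ if }s=-1.$$
Their amplitudes and actions are
$$
c_\nu=\frac\lambda2x_\nu^{-\alpha}\sqrt{\frac{2\pi}{\phi''(x_\nu)}},\qquad
\cS_\nu=2kx_\nu-s\Big(\phi(x_\nu)-2\pi l^*x_\nu+\frac\pi4\Big).
$$
Differentiation gives $\partial_k\cS_\nu=2x_\nu$. Since $|W_l|\sim2\pi/\phi''$, we also have
\begin{equation}\label{cnu}
c_{l,1}^2+c_{l,-1}^2=\sigma_{W_l}^2\big(1+\cO(n^{-\eta})\big).
\end{equation}

\begin{proposition}[\textbf{Transfer matrix of a window}]\label{crossing}
Let $W$ be a subinterval of a window in $[n,2n]$. Then $|X_W|+|\Theta_W|\le C\varepsilon$, and $\|T_W-1\|\lesssim\varepsilon$ on $K$. Moreover,
$$
T_W=1+\frac{1}{2\sin k}\begin{pmatrix}-i\Theta_W&-iX_W\\ i\overline{X_W}&i\Theta_W\end{pmatrix}+\mathcal R_W,\qquad\|\mathcal R_W\|_2\lesssim\varepsilon^2 .
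$$
In case (I), for $k\in K$,
\begin{equation}\label{statphase}
\Big|X_{W_l}-\sum_{s=\pm1}c_{l,s}e^{i\cS_{l,s}}\Big|\lesssim n^{-\alpha}\le\varepsilon^2 .
\end{equation}
\end{proposition}

\begin{proof}
For $\beta\ge2$ there is nothing to prove, so let $\beta<2$. The matrix $N_m$ is a sum of six terms. Each is a matrix independent of $m$ times $m^{-\alpha}e^{if(m)}$, where
$$f(x)=\pm\phi(x)+2jkx,\qquad j\in\{0,\pm1\},\qquad |f''|\asymp L^{-1}.$$
Van der Corput's second derivative test \cite[Theorem 2.2]{GK} gives the bounds on $X_W$ and $\Theta_W$.

The points where some $f'$ belongs to $2\pi\mathbb Z$ cut $W$ into $\cO(1)$ pieces. Let $d_m$ be the distance from $m$ to these points, and fix a piece $[m_0,m_1)$. Sum each of the six terms up to $m-1$, starting from the point with $f'\equiv\pi$ modulo $2\pi$ that lies between the same two multiples of $2\pi$ as the piece. This gives matrices $P_m$ with $P_{m+1}-P_m=N_m$. The Kusmin--Landau and van der Corput bounds \cite[Theorems 2.1, 2.2]{GK} show that $\|P_m\|\lesssim n^{-\alpha}\min(L^{1/2},L/d_m)$. Hence
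$$\|P_m\|\lesssim\varepsilon,\qquad\sum_m\|P_{m+1}\|\,\|N_m\|\lesssim\varepsilon^2\log n .$$

Let $B_m=T_{[m_0,m)}$ and $S=P_{m_1}-P_{m_0}$. Summation by parts gives
$$B_m-1=P_mB_m-P_{m_0}-\sum_{m_0\le j<m}P_{j+1}N_jB_j .$$
It follows first that $\|B_m-1\|\lesssim\varepsilon$, and then that $\|B_{m_1}-1-S\|\lesssim\varepsilon^2\log n$. The terms of degree at least three in the product $B_{m_1}$ add up to
$$
\sum_j(P_{m_1}-P_{j+1})N_j(B_j-1)=P_{m_1}(B_{m_1}-1-S)-\sum_jP_{j+1}N_j(B_j-1),
$$
which has norm $\lesssim\varepsilon^3\log n$. Multiplying the pieces, we obtain $\|T_W-1\|\lesssim\varepsilon$ and
$$\Big\|\mathcal R_W-\sum_{m>m'}N_mN_{m'}\Big\|\lesssim\varepsilon^3\log n\lesssim\varepsilon^2 .$$

Up to the factor $(2\sin k)^{-2}$ and conjugation, the entries of the last double sum are made of three kinds of terms:
\begin{itemize}
\item $\sum_{m>m'}V(m)V(m')=\frac12(\Theta_W^2-\sum_WV^2)$;
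\item the part of $|X_W|^2$ with positive frequencies;
\item sums $\sum_mV(m)\Theta_{W(m)}e^{2ikm}$, with subintervals $W(m)\subset W$.
\end{itemize}
Each is $\cO(\varepsilon^2)$ in $L^2(0,\pi)$, by Parseval's identity and the first assertion.

For \eqref{statphase}, split the cosine into two exponentials. Each has exactly one crossing point $x_\nu$ in $W_l$, at distance at least $ck_0L$ from the ends. Insert a smooth cutoff of width $\asymp k_0L$ around $x_\nu$. The rest of the sum is $\cO(n^{-\alpha}/k_0)$ by the Kusmin--Landau bound. Apply Poisson summation to the localized sum. Only one integral has a critical point, and the others add up to a negligible amount by integration by parts. Stationary phase \cite[Theorem 7.7.5]{Ho}, with large parameter $k_0^2L$, gives $c_\nu e^{i\cS_\nu}+\cO(\varepsilon/(k_0^2L))$. Finally, $n^{-\alpha}\le\varepsilon^2$ because $\alpha\le2-\beta$.
\end{proof}

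\section{Connection formulae along a chain of crossings}

\subsection{Terms of first and second order}
The diagonal sums $\Theta_I$ do not depend on $k$, and in case (I) we have no useful bound for them on long intervals. We therefore factor out the rotation that they generate. Put $\ell_I=\log(1/\sigma_I)$.

\begin{proposition}\label{moments}
Let $Q\subset[n,\frac32n]$ be a cell. To each cell $I\subset Q$ with $\sigma_I\le\frac12$ one can attach functions $Y_I,\wY_I,A_I$ such that
\begin{equation}\label{m1}
\|Y_I-\wY_I\|_2\lesssim\sigma_I^2,\qquad\|\wY_I\|_4^2+\|A_I\|_2\lesssim\sigma_I^2\ell_I .
\end{equation}
If $I$ is the union of adjacent cells $I'<I''$, then
\begin{equation}\label{m2}
Y_I=Y_{I'}+e^{2i\Phi_{I'}}Y_{I''},\qquad\big\|A_I-A_{I'}-A_{I''}-e^{2i\Phi_{I'}}Y_{I''}\overline{Y_{I'}}\big\|_1\lesssim\sigma_I^3\ell_I .
\end{equation}
For a window $W$,
\begin{equation}\label{m3}
\|Y_W+iX_W/(2\sin k)\|_2+\|A_W\|_2\lesssim\varepsilon^2 .
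\end{equation}
If $Q$ is partitioned into cells $I$ with $\sigma_I\le\sigma\le\frac12$, then
\begin{equation}\label{m4}
\Big\|\sum_I4\sin^2k\,|\wY_I|^2-\sigma_Q^2\Big\|_2\lesssim\sigma\log(1/\sigma)\,\sigma_Q+n^{-\eta}\sigma_Q^2 .
\end{equation}
Finally, $\E\sum_QV^2\le(1+Cn^{-\eta})\sigma_Q^2$.
\end{proposition}

\begin{proof}[Proof in case (I)]
Put $\Theta^{(l)}=\sum_{m<\min W_l}V(m)$ and
$$e_\nu=c_\nu\exp\big(i\cS_\nu+i\Theta^{(l)}/\sin k\big),\qquad\nu=(l,s).$$
If $W_{l_0}$ is the first window of $I$, define
$$
Y_I=\wY_I=\frac{-ie^{-i\Theta^{(l_0)}/\sin k}}{2\sin k}\sum_\nu e_\nu,\qquad
A_I=\frac1{4\sin^2k}\sum_{l>l'}e_\nu\overline{e_{\nu'}},
$$
where the sums run over the crossings in $I$. Then \eqref{m2} holds with no error, and \eqref{m3} follows from \eqref{statphase}.

The left side of \eqref{m4} is the norm of
$$\Big(\sum_\nu c_\nu^2-\sigma_Q^2\Big)+\sum e_\nu\overline{e_{\nu'}},$$
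where the second sum runs over $\nu\ne\nu'$ in the same cell. The first term is controlled by \eqref{cnu}. The squared norm of the second is a sum of integrals of $e_{\nu_1}e_{\nu_2}\overline{e_{\nu_3}e_{\nu_4}}$. Those with $\{\nu_1,\nu_2\}=\{\nu_3,\nu_4\}$ contribute $\cO(\sum_I\sigma_I^4)=\cO(\sigma^2\sigma_Q^2)$. There are $\cO(\sigma_Q^2/\varepsilon^2)$ crossings in $Q$, so by Lemma \ref{four} the others contribute $\lesssim n^{-\eta}\sigma_Q^4$. This proves \eqref{m4}. The same expansion with $Q=I$ proves \eqref{m1}.

The last assertion holds because $\sum_W\cos2\phi(m)=\cO(L^{1/2})$ on each window.
\end{proof}

\begin{proof}[Proof in case (II)]
Put $y_m=-iV(m)e^{2ikm}/(2\sin k)$ and define
$$
\wY_I=\sum_{m\in I}y_m,\qquad Y_I=\sum_{m\in I}y_me^{2i\Phi_{I\cap[1,m)}},\qquad A_I=\sum_{m>m'}y_m\overline{y_{m'}} .
$$
We use the following inequality of \cite{MV}. If the real numbers $\tau_m$ are $\delta$-separated, the mean of $|\sum z_me^{i\omega\tau_m}|^2$ over $[\omega_0,2\omega_0]$ is at most $C(1+\delta^{-1})\sum|z_m|^2$. With $\tau_m=m^\beta$, it gives
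$$\E\,\Theta_I^2\le C\sigma_I^2,\qquad\E\Big|\sum_QV^2-\sigma_Q^2\Big|^2\le Cn^{-2\alpha}\sigma_Q^2 .$$
The last assertion of the proposition follows from $\E\cos2\phi(m)=\cO(m^{-\beta})$.

For a partition of $Q$ we have
$$\sum_I|X_I|^2=\sum_QV^2+2\,{\rm Re}\sum_{j\ge1}C_je^{2ikj}.$$
Here $C_j$ is the sum of $V(m)V(m+j)$ over those $m$ for which $m$ and $m+j$ lie in the same cell. In particular $C_j=0$ unless $j\le C\sigma^2n^{2\alpha}$. For each choice of sign, the numbers $(m+j)^\beta\pm m^\beta$ are $c\min(1,j/L)$-separated. Hence $\E\,C_j^2\le C|Q|n^{-4\alpha}(1+L/j)$, and
$$
\sum_j\E\,C_j^2\le C\sigma_Q^2(\sigma^2+\varepsilon^2\log n)\le C\sigma_Q^2\sigma^2\log(1/\sigma).
$$
In the last step we used $\log n\asymp\log(1/\varepsilon)$ and $\varepsilon\le C\sigma$. This proves \eqref{m4}. With $Q=I$ it also proves the second bound in \eqref{m1}.

Next, write $\theta_m=\Theta_{I\cap[1,m)}$. On $K$,
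$$
2\sin k\,|Y_I-\wY_I|\le\int_0^{1/\sin k_0}\Big|\sum_{m\in I}V(m)\theta_me^{it\theta_m}e^{2ikm}\Big|\,dt .
$$
Parseval's identity in $k$ and $\E\,\theta_m^2\le C\sigma_I^2$ give the first bound in \eqref{m1}. For a window, $A_W$ is controlled by the positive frequency part of $|X_W|^2=\cO(\varepsilon^2)$, so \eqref{m3} follows.

The identity in \eqref{m2} is clear. Since $A_I-A_{I'}-A_{I''}=\wY_{I''}\overline{\wY_{I'}}$, the error in \eqref{m2} is at most
$$2|\Phi_{I'}|\,|\wY_{I'}|\,|\wY_{I''}|+\big|\wY_{I''}\overline{\wY_{I'}}-Y_{I''}\overline{Y_{I'}}\big| .$$
We conclude by H\"older's inequality and \eqref{m1}.
\end{proof}

\subsection{The transfer matrix of a cell}

\begin{proposition}\label{sewing}
Let $I\subset[n,\frac32n]$ be a cell with $\sigma=\sigma_I\le\frac12$, and let $0<t\le1$. For $k\in K$, outside an event of probability $\lesssim(\sigma^4t^{-2}+\sigma^3t^{-1})\ell_I^4$, we have
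$$\big||b_I|-|Y_I|\big|\le Ct,\qquad\log\|T_{I'}\|\le C(1+t\log n)$$
for every initial segment $I'$ of $I$.
\end{proposition}

\begin{proof}
Halve $I$ repeatedly, according to the number of windows, until single windows are reached. This gives a tree with $\cO(\log n)$ generations. Generation $j$ has at most $2^j$ nodes $B$, each with $\sigma_B^2\le C2^{-j}\sigma^2$. For each node put
$$
\Gamma_B=\begin{pmatrix}e^{-i\Phi_B}&0\\0&e^{i\Phi_B}\end{pmatrix}\begin{pmatrix}1+A_B&Y_B\\ \overline{Y_B}&1+\overline{A_B}\end{pmatrix},\qquad r_B=\|T_B-\Gamma_B\| .
$$
Let $\mu_j$ be the maximum of $|Y_B|+|A_B|$ over generation $j$, so that $\|\Gamma_B\|\le1+\mu_j$ there.

If $B$ has children $B'<B''$ in generation $j$, put $\Delta_B=\|\Gamma_B-\Gamma_{B''}\Gamma_{B'}\|$. From $T_B=T_{B''}T_{B'}$ we get
$$1+r_B\le\big(1+(1+\mu_j)r_{B'}\big)\big(1+(1+\mu_j)r_{B''}\big)(1+\Delta_B).$$
Now $\log(1+(1+\mu_j)r)\le(1+\mu_j)\log(1+r)$. By induction, every node satisfies
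\begin{equation}\label{tree}
\log(1+r_B)\le e^{\mu}\,\Xi,\qquad\text{where}\quad\mu=\sum_j\mu_j,\quad\Xi=\sum_Wr_W+\sum_{B}\Delta_B .
\end{equation}

By Proposition \ref{crossing} and \eqref{m3}, $\|\sum_Wr_W\|_2\lesssim\sigma^2$. Multiplying out $\Gamma_{B''}\Gamma_{B'}$ shows that $\Delta_B$ is at most the error in \eqref{m2} plus
$$|A_{B''}||Y_{B'}|+|Y_{B''}||A_{B'}|+|A_{B'}||A_{B''}|.$$
Thus $\|\Delta_B\|_1\lesssim\sigma_B^3\ell_B^2$, and $\|\sum_B\Delta_B\|_1\lesssim\sigma^3\ell_I^2$.

To estimate $\mu$, bound each maximum by an $\ell^4$ or $\ell^2$ sum over its generation. By \eqref{m1},
$$
\Big\|\sum_j\max|\wY_B|\Big\|_4\lesssim\sigma\ell_I,\qquad\Big\|\sum_j\max\big(|Y_B-\wY_B|+|A_B|\big)\Big\|_2\lesssim\sigma^2\ell_I .
$$
By Markov's inequality, $\mu\le1$ and $\Xi\le t$ outside an event of the stated probability. Then $r_I\le Ct$ by \eqref{tree}, which is the first claim.

An initial segment consists of at most one node from each generation and part of a window. A node of generation $j$ satisfies $\log\|T_B\|\le\mu_j+e\,t$. Summing over $j$ and using Proposition \ref{crossing} for the partial window gives the second claim.
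\end{proof}

\begin{proposition}\label{cells}
Let $Q\subset[n,\frac32n]$ be partitioned into cells $I$ with $\sigma_I\le\sigma$, where $1/\log n\le\sigma\le\frac12$. Then
$$\E\Big|\sum_IU_I-\sigma_Q^2\Big|\le C\sigma^\eta(\sigma_Q^2+\sigma_Q).$$
\end{proposition}

\begin{proof}
Apply Proposition \ref{sewing} with $t=\sigma_I^{3/2}$, together with \eqref{m1}. On $K$, outside an event of probability $\lesssim\sigma_I\ell_I^4$, we have $|b_I|\ge|\wY_I|-C\sigma_I^{3/2}$. Since $u_I=\frac12\log(1+|b_I|^2)$, this gives
$$\tfrac12|\wY_I|^2-u_I\le C\sigma_I^{3/2}|\wY_I|+|\wY_I|^4 .$$
On the exceptional event we use $u_I\ge0$, the Cauchy--Schwarz inequality and \eqref{m1}. Altogether,
$$\big\|\big(\tfrac12|\wY_I|^2-u_I\big)_+\big\|_1\lesssim\sigma_I^{5/2}\ell_I^3\lesssim\sigma^{1/3}\sigma_I^2 .$$
Put $\mathcal U=\sum_IU_I\ge0$. Summing over $I$ and using \eqref{m4}, we obtain
$$\E(\sigma_Q^2-\mathcal U)_+\le Ck_0^{-C}\sigma^{1/3}(\sigma_Q^2+\sigma_Q)+k_0\sigma_Q^2 .$$
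Choose $k_0$ to be a small power of $\sigma$. The sum rule \eqref{sumrule} and the last assertion of Proposition \ref{moments} give $\E(\mathcal U-\sigma_Q^2)\le Cn^{-\eta}\sigma_Q^2$. The result follows from the identity $|x|=x+2(-x)_+$.
\end{proof}

\section{Proofs of Theorems \ref{thsol} and \ref{thspec}}

\subsection{A law of large numbers over scales}
Let $n_j$ be the first site of the window containing $\lceil(4/3)^j\rceil$, and let $Q_j=[n_j,n_{j+1})$. For large $j$ we have $Q_j\subset[n_j,\frac32n_j]$ and $\sigma_{Q_j}^2\asymp n_j^{1-2\alpha}$.

\begin{proposition}\label{lln}
Let $J$ be large and $J<J'\le2J$. Then
\begin{align*}
\E\big|U_{[n_J,n_{J'})}-\sigma^2_{[n_J,n_{J'})}\big|&\le CJ^{1-\eta}&&\text{if }\alpha=\tfrac12,\\
\E\Big|\sum_{J\le j<J'}\big(\sigma_{Q_j}^{-2}U_{Q_j}-1\big)\Big|&\le CJ^{1-\eta}&&\text{if }\alpha<\tfrac12 .
\end{align*}
\end{proposition}

\begin{proof}
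Put $\sigma=J^{-1/8}$, and partition each $Q_j$ into cells with $\sigma/2\le\sigma_I\le\sigma$. We group consecutive cells into \emph{runs} and choose weights $w_j$.
\begin{itemize}
\item If $\alpha=\frac12$, all of $[n_J,n_{J'})$ is one run, and $w_j=1$.
\item If $\alpha<\frac12$, each $Q_j$ is divided into runs $B$ with $\sigma_B^2\asymp J$, and $w_j=\sigma_{Q_j}^{-2}$.
\end{itemize}
For a cell $I$, let $I^-$ be the part of its run to the left of $I$. For each run $B$,
$$u_B=\sum_{I\subset B}u_I+\sum_{I\subset B}\cC(I^-,I),$$
where the term with $I^-=\emptyset$ is zero.

By \eqref{hilbert} and the $L^2$ boundedness of the Hilbert transform, a linear combination of functions $8\sin^2k\,\cC$ has $L^1(dk)$ norm at most a constant times the $L^2$ norm of the corresponding combination of functions $\xi$. If $\alpha<\frac12$, joining the runs of $Q_j$ creates $\cO(\sigma_{Q_j}^2/J)$ further terms $\cC$. By Lemma \ref{cut} i), their total weighted contribution is $\cO(1)$. By Proposition \ref{cells}, the terms $u_I$ give the main term with an error $\cO(J\sigma^\eta)$.

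It remains to bound the $L^2$ norm of $\sum_jZ_j$, where
$$Z_j=w_j\sum_{I\subset Q_j}\xi(I^-,I).$$
The number of cells in $Q_j$ is $\cO(\sigma^{-2}/w_j)$, so $\|Z_j\|_{L^2}\le C\sigma^{-2}$. Let $I\subset Q_j$ and $\tilde I\subset Q_{j'}$ with $j<j'$. In both cases $|I^-\cup I|\le CJn_j^{2\alpha}$. Apply Lemma \ref{cut} ii) to $I$ and Lemma \ref{cut} iii) to $\tilde I$, with $D=\lceil(n_jn_{j'})^\alpha\rceil$. This gives
$$
\big|\langle\xi(I^-,I),\xi(\tilde I^-,\tilde I)\rangle\big|\le CJ^{1/2}(n_j/n_{j'})^{\alpha/3}+Cn_J^{-\alpha/2}.
$$
The right side is $\cO(J^{-2})$ once $j'-j\ge C_1\log J$, for a suitable constant $C_1$. Therefore
$$\Big\|\sum_jZ_j\Big\|_{L^2}^2\le C\sigma^{-4}J\log J=CJ^{3/2}\log J ,$$
uniformly in $\omega$. This completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thsol}}
It is enough to prove the conclusion almost surely in cases (I) and (II). For case (II), we then use Fubini's theorem and countably many values of $\omega_0$.

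Write $\cT_n=T_{[1,n)}$. Real solutions correspond to $p\in\mathbb C\simeq\mathbb R^2$, on which $\cT_n$ acts with determinant one. Let $s_n$ be a unit vector with $|\cT_ns_n|=\|\cT_n\|^{-1}$. As in \cite[Section 8]{LS}, for $m>n$ we have
\begin{equation}\label{angle}
|\sin\angle(s_n,s_m)|\le\frac{|\cT_ms_n|}{\|\cT_m\|}\le\frac{\|T_{[n,m)}\|}{\|\cT_n\|\,\|\cT_m\|}.
\end{equation}
Fix a rational $\delta\in(0,1)$, and put $J_i=\lceil(1+\delta)^i\rceil$ and $N_i=n_{J_i}$. By Markov's inequality and the Borel--Cantelli lemma, the quantities estimated in Proposition \ref{lln}, with $(J,J')=(J_i,J_{i+1})$, are almost surely $o(J_i)$.

\medskip
\emph{The case $\alpha<\frac12$.} For every large $i$, some $j\in[J_i,J_{i+1})$ satisfies $U_{Q_j}\ge\frac12\sigma_{Q_j}^2$. By \eqref{mono},
$$u_{[1,n)}\ge cN_i^{1-2\alpha}-C_E\log n\qquad\text{for }N_{i+1}\le n<N_{i+2}.$$
Letting $\delta\to0$ gives $u_{[1,n)}\ge n^{1-2\alpha-o(1)}$. Conversely, \eqref{sumrule} and the Borel--Cantelli lemma give $U_{[1,2^j)}\le j^22^{j(1-2\alpha)}$ for large $j$. Using \eqref{mono} again, we find
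$$\log\|\cT_n\|=n^{1-2\alpha+o(1)} .$$

Next we claim that $\sum_{m\ge n}\|\cT_m\|^{-2}\le n^C\|\cT_n\|^{-2}$, with $C$ depending on $E$. For $m\le n^3$ this follows from \eqref{mono}. For $m>n^3$, the asymptotics just proved give $\|\cT_m\|\ge m\|\cT_n\|$.

By \eqref{angle} with $m=n+1$, the lines $\mathbb Rs_n$ converge to a line $\mathbb Rs$, $|s|=1$, with angular error at most $n^C\|\cT_n\|^{-2}$. Hence
$$\|\cT_n\|^{-1}\le|\cT_ns|\le n^C\|\cT_n\|^{-1},$$
after enlarging $C$. The vector $s$ defines $\psi_-$.

\medskip
\emph{The case $\alpha=\frac12$.} Since $\gamma=\gamma(E)=\lambda^2/(16\sin^2k)$, we have almost surely
$$u_{[N_i,N_{i+1})}=\gamma\log(N_{i+1}/N_i)+o(\log N_i).$$
By Lemma \ref{cut} i), almost surely $\cC([1,N_i),[N_i,N_{i+1}))=\cO(\log i)$. Summing over $i$ gives
$$\log\|\cT_{N_i}\|=(\gamma+o(1))\log N_i .$$

To control the intermediate sites, fix $k_0$ and write $J=J_i$. Partition $[N_i,N_{i+1})$ into $\cO(J^9)$ cells with $\sigma_I\le J^{-4}$. For $k\in K$, the following two statements hold outside an event of probability $\cO(1/J)$.
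\begin{itemize}
\item Every initial segment of every cell has a transfer matrix of norm $\cO(1)$. This is Proposition \ref{sewing} with $t=1/J$.
\item At every endpoint $m$ of a cell, $|\cC([N_i,m),[m,N_{i+1}))|\le C\log J$. This is Lemma \ref{cut} i). It implies $u_{[N_i,m)}\le u_{[N_i,N_{i+1})}+C\log J$.
\end{itemize}
These probabilities are summable in $i$, and $k_0$ is arbitrary. So, almost surely,
\begin{equation}\label{inter}
\max_{N_i\le n\le N_{i+1}}\|T_{[N_i,n)}\|\le N_i^{\gamma\delta+o(1)} .
\end{equation}

By \eqref{angle}, the angle between $\mathbb Rs_{N_i}$ and $\mathbb Rs_{N_{i+1}}$ is at most $N_i^{-2\gamma+o(1)}$. These lines therefore converge to a line $\mathbb Rs$, $|s|=1$, with $|\cT_{N_i}s|\le N_i^{-\gamma+o(1)}$. By \eqref{inter}, for $N_i\le n\le N_{i+1}$,
$$|\cT_ns|\le N_i^{-\gamma(1-\delta)+o(1)},\qquad\|\cT_n\|\le N_i^{\gamma(1+\delta)+o(1)} .$$
Two solutions tending to zero are proportional, so the line $\mathbb Rs$ does not depend on $\delta$. Let $\delta\to0$ and use $|\cT_ns|\ge\|\cT_n\|^{-1}$. We obtain $\|\cT_n\|=n^{\gamma+o(1)}$ and $|\cT_ns|=n^{-\gamma+o(1)}$, and $s$ defines $\psi_-$.

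\medskip
In both cases, let $\psi_+$ be any solution independent of $\psi_-$. Constancy of the Wronskian gives $c/R_{\psi_-}(n)\le R_{\psi_+}(n)\le C\|\cT_n\|$. This proves the theorem. \qed

\subsection{Proof of Theorem \ref{thspec}}
Let $\mathcal G\subset(-2,2)$ be the set of full measure given by Theorem \ref{thsol}. If $\alpha=\frac12$, remove from it the points where $\gamma(E)=\frac12$. For $E\in\mathcal G$, the solution $\psi_-$ is subordinate, that is,
$$\sum_{m\le n}|\psi_-(m)|^2\Big/\sum_{m\le n}|\psi_+(m)|^2\to0 .$$

Let $\rho_\vartheta$ be the spectral measure of $H_\vartheta$ for the cyclic vector $\delta_1$. We use two facts from subordinacy theory \cite{KP}. The absolutely continuous part of $\rho_\vartheta$ is carried by the energies without a subordinate solution. The singular part is carried by the energies at which the solution satisfying the boundary condition is subordinate. The first fact excludes absolutely continuous spectrum for every $\vartheta$.

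By spectral averaging \cite{Si2}, $\int\rho_\vartheta\,d\vartheta$ is Lebesgue measure. Hence $\rho_\vartheta([-2,2]\setminus\mathcal G)=0$ for almost every $\vartheta$. For such $\vartheta$, the solution $\psi_-$ satisfies the boundary condition at $\rho_\vartheta$-almost every $E\in[-2,2]$. Such an $E$ is an eigenvalue exactly when $\psi_-\in\ell^2$.

If $\alpha<\frac12$, this is always the case. If $\alpha=\frac12$, it is the case exactly when $\gamma(E)>\frac12$, that is, when $E^2>4-\lambda^2/2$. On that set $\rho_\vartheta$ is carried by eigenvalues, and on $\{E^2<4-\lambda^2/2\}$ it has no atoms. The spectrum outside $[-2,2]$ is discrete, and the theorem follows. \qed

\appendix
\section{Interference of four crossing points}\label{app}

Here we prove the estimate used in case (I) of Proposition \ref{moments}. Put $M=n^{\beta-1}$. The interval $[n,\frac32n]$ contains $\cO(M)$ crossings, and $L/M^2=n^{4-3\beta}$ is a positive power of $n$. This is where $\beta<\frac43$ is needed.

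\begin{lemma}\label{four}
In case (I), for any two crossings $\nu_1,\nu_2$ in $[n,\frac32n]$,
$$
\sum_{\{\nu_3,\nu_4\}\ne\{\nu_1,\nu_2\}}\Big|\int_Ke_{\nu_1}e_{\nu_2}\overline{e_{\nu_3}e_{\nu_4}}\,dk\Big|\lesssim\varepsilon^4n^{-(4-3\beta)/2}\log n ,
$$
where $\nu_3,\nu_4$ run over the crossings in $[n,\frac32n]$.
\end{lemma}

\begin{proof}
Write $\nu_i=(l_i,s_i)$, $x_i=x_{\nu_i}$ and $F(k)=x_1+x_2-x_3-x_4$. Let $G=1/\phi''$, a multiple of $x^{2-\beta}$. On $[n/3,3n]$ we have
$$G\asymp L,\qquad G'\asymp M^{-1},\qquad-G''\asymp(LM^2)^{-1}.$$
Also $\partial_kx_i=2s_iG(x_i)$, and $|x_i-x_j|\asymp L|l_i-l_j|$ when $s_i=s_j$.

\emph{Step 1: the derivative of $F$.} We claim that each quadruple has a number $0\le\Lambda\le CL$ such that
\begin{equation}\label{Fprime}
c\Lambda-C|F|/M\le|F'|\le C\Lambda+C|F|/M\quad\text{on }K .
\end{equation}
If $s_1+s_2\ne s_3+s_4$, at least three of the four terms of $F'$ have the same sign. The values $G(x_i)$ differ by factors less than $2$, so $\Lambda=L$ works.

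Otherwise, by the symmetry between $\nu_3$ and $\nu_4$, we may assume $s_1=s_3$ and $s_2=s_4$. If $s_1\ne s_2$, the mean value theorem gives
$$\tfrac12s_1F'=\big(G'(y)+G'(y')\big)(x_1-x_3)-G'(y')F ,$$
and we take $\Lambda=L|l_1-l_3|/M$. If $s_1=s_2$, comparing $x_2$ with $x_3+x_4-x_1$ gives
$$\tfrac12s_1F'=G''(y)(x_1-x_3)(x_1-x_4)+G'(y')F ,$$
and we take $\Lambda=L|l_1-l_3|\,|l_1-l_4|/M^2$. This proves \eqref{Fprime}.

If $\Lambda>0$, then $\Lambda\ge c(1+|l_1-l_3|)$. If $\Lambda=0$, one of $\nu_3,\nu_4$ equals $\nu_1$. Then $F$ is the difference of two distinct crossing points of the same sign, so $|F|\ge cL$.

\emph{Step 2: one integral.} The amplitude $\prod c_{\nu_i}$ has supremum and total variation $\cO(\varepsilon^4)$. The phase is
$$\Psi=\cS_{\nu_1}+\cS_{\nu_2}-\cS_{\nu_3}-\cS_{\nu_4}+\frac{\theta}{\sin k},\qquad\theta=\Theta^{(l_1)}+\Theta^{(l_2)}-\Theta^{(l_3)}-\Theta^{(l_4)} .$$
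By Proposition \ref{crossing}, $|\Theta^{(l)}-\Theta^{(l')}|\le C\varepsilon|l-l'|$. If $\Lambda>0$, we use $|l_2-l_4|\le C(1+|l_1-l_3|+|F|/L)$. If $\Lambda=0$, two terms of $\theta$ cancel. In both cases
$$|\theta|\le C\varepsilon(\Lambda+|F|/M).$$
Since $\varepsilon k_0^{-3}\to0$, it follows that on $K$
$$\Psi'=2F+o(\Lambda+|F|/M),\qquad\Psi''=2F'+o(\Lambda+|F|/M).$$

Let $C_1$ be a large constant. If $\max_K|F|\le C_1\Lambda$, then $|\Psi''|\asymp\Lambda$ by \eqref{Fprime}. Van der Corput's lemma bounds the integral by $C\varepsilon^4\Lambda^{-1/2}$. If $\max_K|F|>C_1\Lambda$, then \eqref{Fprime} shows that $|F|\ge\frac12\max_K|F|$ on $K$. So $|\Psi'|\asymp|F|$ and $|\Psi''|\le C|F|$. One integration by parts bounds the integral by $C\varepsilon^4/\min_K|F|$.

\emph{Step 3: summation.} Fix $\nu_3$ and $s_4$. The function $F$ varies by $\cO(L)$ over $K$, and it decreases by an amount $\asymp L$ when $l_4$ increases by one. Apart from $\cO(1)$ values of $l_4$, the second bound of Step 2 applies with $\min_K|F|\ge cjL$, where each $j=1,2,\dots$ occurs $\cO(1)$ times. After summing over $\nu_3$, these terms and the terms with $\Lambda=0$ contribute $\cO(\varepsilon^4ML^{-1}\log n)$.

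For the remaining values of $l_4$ we have $|F|\le CL$. Hence $1+|l_1-l_4|\asymp1+|l_2-l_3|$, and in all three cases of Step 1,
$$\Lambda\ge cLM^{-2}(1+|l_1-l_3|)(1+|l_2-l_3|).$$
Either bound of Step 2 is now $\cO(\varepsilon^4\Lambda^{-1/2})$. By the Cauchy--Schwarz inequality, the sum over $l_3$ is $\cO(\varepsilon^4ML^{-1/2}\log n)$. Since $ML^{-1/2}=n^{-(4-3\beta)/2}$, the lemma is proved.
\end{proof}

\end{document}
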